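\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Leb}{\mathrm{m}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\bG}{\boldsymbol{\Gamma}}

\begin{document}

\title{Spontaneous stochasticity and its renormalization-group\\ fixed point in the nonlinear multiscale Arnold's cat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spontaneous stochasticity of the multiscale Arnold's cat survives every $C^3$-small nonlinear change of its couplings, including a feedback from large to small scales. The regularized solutions converge to a universal law, whose transition kernel is an attracting fixed point of the renormalization group (RG). The noise may be correlated in time or consist of a single random variable. Convergence is exponential for noise densities of bounded variation, and the limit can be singular. We also solve the eigenvalue problem for the linearized RG operator of the linear model, posed by Mailybaev and Moriconi. On Feller kernels its only eigenvalue is zero. An explicit example shows that the superexponential convergence of the linear model is destroyed by arbitrarily small nonlinearities.
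\end{abstract}

\section{Introduction}

Small eddies in a turbulent flow evolve much faster than large ones. Lorenz~\cite{Lorenz} observed that an uncertainty at an arbitrarily small scale can therefore reach the largest scale in finite time. The modern form of this observation is \emph{Eulerian spontaneous stochasticity}: when viscosity and microscopic noise are removed together, the solution is expected to converge to a random solution of the deterministic ideal equations, with a law that does not depend on the noise~\cite{TBM,BMEG,EG}.

Mailybaev and Raibekas proved this scenario for the multiscale Arnold's cat, a linear model on a self-similar space--time lattice~\cite{MR1}. They then introduced a general class of nearest-neighbor models on this lattice and related the ideal limit to an RG operator acting on Markov kernels~\cite{MR2}. Mailybaev and Moriconi~\cite{MM} presented the limit of the linear model as a universal fixed point of this operator, reached from every independent and identically distributed (i.i.d.) absolutely continuous noise, and compared it with classical RG fixed points. They left open the eigenvalue problem for the linearized operator. Their simulations suggested that the fixed point is superattracting, and they attributed this to the linearity of the model.

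To our knowledge, every stochastic RG attractor that has been established rigorously on this lattice belongs to a model with linear couplings~\cite{MR1,MR2}. There the limit is a uniform distribution, and convergence follows from Fourier analysis. The review~\cite{EG} also reports a rigorous long-time RG analysis of the cat model by Peng. For nonlinear couplings, stochastic attractors and their bifurcations have been found numerically~\cite{M}, and there is recent numerical evidence of spontaneous stochasticity in a cascade on a dyadic tree~\cite{Z}. It has thus remained unclear whether the proved examples are robust or depend on their algebraic structure.

The goal of this work is to prove that they are robust. We establish convergence, stochasticity and universality in a full $C^3$-neighborhood of the cat model within the class of~\cite{MR2}. The result contains the convergence theorem of~\cite{MM} as a special case. It also allows correlated noise, gives a rate that is uniform in the initial data, and identifies a large class of kernels in the basin of the fixed point.

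The proof divides the lattice into diagonals, which were used in~\cite{MR1} to compare amplification factors. Each diagonal carries a non-stationary composition of Anosov maps driven by the earlier diagonals. Such compositions are known to lose memory exponentially~\cite{Stenlund}. We study them with densities on unstable curves~\cite{Dolgopyat,GL} and with Ruelle's splitting of the linear response into stable and unstable parts~\cite{Ruelle}. We then combine the diagonals by a one-sided argument of Dobrushin type~\cite{Dobrushin,FM}. The main difficulty is that the interaction between diagonals stays of order one as the nonlinearity tends to zero. The new ingredient is a weighted seminorm in which this interaction is nevertheless a contraction. Since the constants matter, we prove all the required estimates directly.

Section~\ref{sec2} introduces the model and states the convergence theorem, and Section~\ref{sec3} gives its RG formulation. Section~\ref{sec4} analyzes one diagonal, and Section~\ref{sec5} deduces the theorems. Section~\ref{sec6} solves the eigenvalue problem and presents two nonlinear examples. We close with a discussion of the limitations.

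\section{Nonlinear multiscale Arnold's cat}
\label{sec2}

\subsection{Ideal model}

Let $\tau_n=2^{-n}$ and $\mathcal L=\{(n,t): n\in\Z_+,\ t\in\tau_n\Z_+\}$. Each node carries a variable $u_n(t)\in\T^2=\R^2/\Z^2$. The initial data $u_n(0)=a_n$ are deterministic and arbitrary. For $t\ge\tau_n$ we use the nearest-neighbor rule of~\cite{MR2},
\begin{equation}
\label{eq:model}
u_n(t)=F\big(u_n(t-\tau_n),u_{n+1}(t-\tau_n)\big)
+\iota_n(t)\,G\big(u_{n-1}(t-2\tau_n),u_n(t-2\tau_n)\big).
\end{equation}
Here $\iota_n(t)=1$ if $n\ge1$ and $t/\tau_n$ is even, and the last term is absent otherwise. We assume that
\begin{equation}
\label{eq:coupling}
F(w,v)=A(w+v)+g(w,v),\qquad
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\|g\|_{C^3},\ \|G\|_{C^3}\le\eps,
\end{equation}
where $g,G:\T^2\times\T^2\to\R^2$ and $\eps>0$. No conservation of area is required. The model of~\cite{MR1,MM} is the case $g=G=0$.

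The matrix $A$ has orthonormal eigenvectors $e_\pm$ with eigenvalues $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. We write $V^\pm=V\cdot e_\pm$ for the components of a vector and $\partial^\pm$ for the derivatives along $e_\pm$.

Give the node $(n,t)$ the \emph{label} $t-2\tau_n$. The nodes with negative labels, which we call \emph{initial}, have the values
\begin{equation}
\label{eq:initial}
u_n(0)=a_n,\qquad u_n(\tau_n)=F(a_n,a_{n+1}).
\end{equation}
For a dyadic rational $s\ge0$, let $n_s$ be the least $n\ge0$ with $s\in\tau_n\Z$. The nodes with label $s$ form the \emph{diagonal} $\{(n,s+2\tau_n):n\ge n_s\}$. By~\eqref{eq:model}, its variables $v_n=u_n(s+2\tau_n)$ satisfy
\begin{equation}
\label{eq:diag}
v_n=F(w_n,v_{n+1})+c_n,\qquad w_n=u_n(s+\tau_n),\qquad
c_n=\begin{cases}0,&n=n_s,\\ G\big(u_{n-1}(s),u_n(s)\big),&n>n_s.\end{cases}
\end{equation}
The parameters $w_n$ and $c_n$ involve only labels smaller than $s$. Thus each diagonal is a driven hyperbolic orbit that arrives from $n=\infty$.

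\subsection{Regularization and the spontaneously stochastic limit}

The system with cutoff $N$ consists of Eq.~\eqref{eq:model} for $n\le N$, with $u_{N+1}(t)$ replaced by a noise variable $\xi(t)\in\T^2$, $t\in\tau_N\Z_+$. We set $u_n\equiv0$ for $n>N$ and denote the law of the solution on $(\T^2)^{\mathcal L}$ by $P_a^{(N)}$.

Let $\omega$ be a nondecreasing function with $\omega(r)\ge r$ and $\omega(r)\to0$ as $r\to0$. We call a probability measure $\nu$ on $\T^2$ \emph{$\omega$-continuous} if
\[
\|\nu(\cdot+z)-\nu\|_{\TV}\le\omega(|z|)\qquad\text{for all }z\in\R^2.
\]
Translations and mixtures preserve this property. Every absolutely continuous measure has it for some $\omega$, and $\omega$ can be taken linear if the density has bounded variation. We consider two types of noise.
\begin{itemize}
\item[(A)] For every $t\ge\tau_N$, the conditional law of $\xi(t)$ given the earlier noise is almost surely $\omega$-continuous.
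\item[(B)] The conditional law of $\xi(0)$ given all the later noise is almost surely $\omega$-continuous.
\end{itemize}
An i.i.d.\ absolutely continuous noise is of both types. Type (A) permits arbitrarily long memory. In type (B), all the values other than $\xi(0)$ may be deterministic.

An \emph{observable} is a real $C^1$ function $f$ of finitely many lattice variables. Let $t_f$ be the largest time that it involves, and put
\begin{equation}
\label{eq:seminorm}
[f]=\sum_{(n,t)\in\mathcal L}\kappa^n\Big(\|\partial^+_{u_n(t)}f\|_\infty+\|\partial^-_{u_n(t)}f\|_\infty\Big),\qquad \kappa=\frac32.
\end{equation}
The torus has diameter less than one, so the oscillation of $f$ is at most $[f]$. We write $Pf$ for the integral of $f$ against a measure $P$.

\begin{theorem}[Nonlinear spontaneously stochastic limit]
\label{thm:main}
There are absolute constants $\eps_0,C>0$ with the following property. Suppose that~\eqref{eq:coupling} holds with $\eps\le\eps_0$. For every initial state $a$ there is a probability measure $P_a$, depending only on $F$, $G$ and $a$, such that for all $N\ge1$ and all observables $f$,
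\begin{equation}
\label{eq:main}
\big|P_a^{(N)}f-P_af\big|\le C\,\omega(\kappa^{-N})\,[f]\times
\begin{cases}1&\text{for noise of type (A)},\\ N+t_f&\text{for noise of type (B)}.\end{cases}
\end{equation}
For any sequence of noises of either type with a common $\omega$, the laws $P_a^{(N)}$ converge weakly to $P_a$.

The measure $P_a$ is supported on solutions of the ideal system~\eqref{eq:model} with initial state $a$. Under $P_a$, each variable $u_n(t)$ with $t\ge2\tau_n$ lies in any given open disc of radius $r$ with probability at most $10r$, even conditionally on all variables with smaller labels.
\end{theorem}

The theorem provides the four properties by which spontaneous stochasticity is defined in~\cite{MM}.

\emph{(i) Convergence:} For i.i.d.\ noise with a density of bounded variation, the error is $O\big((2/3)^N\big)$, uniformly in time and in $a$.

\emph{(ii) Stochasticity:} Every variable outside the initial nodes has a law without atoms.

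\emph{(iii) Spontaneity:} Almost every realization solves the deterministic initial value problem.

\emph{(iv) Universality:} The distribution and the correlations of the noise leave no trace in $P_a$. The noise amplitude may also vanish. For instance, \eqref{eq:main} covers i.i.d.\ Gaussian noise with any standard deviation $\sigma_N\gg(2/3)^N$.

Some continuity of the noise is necessary. The variable $u_1(1)$ depends only on $\xi(0)$ and $\xi(\tau_N)$. Hence a fixed i.i.d.\ noise with an atom produces an atom in every limiting law of $u_1(1)$.

\section{RG framework for the nonlinear model}
\label{sec3}

\subsection{RG relation for Markov kernels}

Write $u(t)=(u_0(t),u_1(t),\ldots)$ at integer times. Let $\Sigma_\pm$ and $B$ be the Dirac kernels of the maps
\[
\sigma_+(a)=(a_1,a_2,\ldots),\quad \sigma_-(a)=(0,a_0,a_1,\ldots),\quad
b(a)=\big(F(a_0,a_1),G(a_0,a_1),0,\ldots\big).
\]
The RG operator of~\cite{MR2} is
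\begin{equation}
\label{eq:RG}
\RG[\Phi]=(\Sigma_-\circ\Phi\circ\Phi\circ\Sigma_+)*B.
\end{equation}
In words, $\RG[\Phi](\cdot\,|\,a)$ is the law of $\sigma_-(U)+b(a)$, where $U$ is obtained from $\sigma_+(a)$ by two steps of the kernel $\Phi$.

The iterate $\RG^M[\Phi]$ is the unit-time kernel of the following process. The levels $n<M$ obey~\eqref{eq:model}. The tail $(u_M,u_{M+1},\ldots)$ makes one step of $\Phi$ in each time interval $\tau_M$, after which the $G$-term of~\eqref{eq:model} is added to $u_M$. This follows by induction on $M$: on each half of $[0,1]$, the levels $n\ge1$ of process $M+1$ form a rescaled copy of process $M$, and the two remaining terms make up $b(a)$.

In particular, for i.i.d.\ noise with a fixed law, the unit-time kernel of the cutoff-$N$ system is $\Phi^{(N)}=\RG^N[\Phi^{(0)}]$.

\subsection{RG fixed point and its basin}

Let $\Phi^*(\cdot\,|\,a)$ be the law of $u(1)$ under $P_a$. We write $\Phi f(a)=\int f(u)\,\Phi(du\,|\,a)$. A kernel is \emph{Feller} if $\Phi f$ is continuous, in the product topology, whenever $f$ is.

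\begin{theorem}[Universal RG fixed point]
\label{thm:RG}
Suppose that~\eqref{eq:coupling} holds with $\eps\le\eps_0$, and let $f$ be an observable of the state $u$.
\begin{itemize}
\item[(a)] The kernel $\Phi^*$ is Feller and satisfies $\RG[\Phi^*]=\Phi^*$. Under $P_a$, the states $u(0),u(1),\ldots$ form a Markov chain with this kernel.
\item[(b)] Let $\Phi$ be any Markov kernel for which the $u_0$-marginal of $\Phi\circ\Phi(\cdot\,|\,a)$ is $\omega$-continuous for all $a$. Then
\[
\big\|\RG^{N+1}[\Phi]f-\Phi^*f\big\|_\infty\le C\,\omega(\kappa^{-N})\,[f],\qquad N\ge1.
\]
\item[(c)] The kernel $\Phi^*$ has a unique invariant probability measure $\pi$, and
\[
\|(\Phi^*)^tf-\pi f\|_\infty\le e^{-(t-1)/20}\,[f],\qquad t=1,2,\ldots
\]
\end{itemize}
\end{theorem}

The kernel $\Phi$ in (b) can describe a subgrid model with infinitely many hidden variables and state-dependent noise.

\section{Dynamics along one diagonal}
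\label{sec4}

From now on $\eps$ is sufficiently small, and $C$ and $O(\cdot)$ denote absolute constants, which may change from line to line. Curves on the torus are lifted to $\R^2$.

\subsection{Unstable curves}

A $C^3$ curve $z:\R\to\R^2$ is \emph{$\alpha$-flat} if its \emph{speed} $d=(z')^+$ is nonnegative and, pointwise,
\[
|(z')^-|\le\alpha d,\qquad |z''|\le\alpha d^2,\qquad |z'''|\le\alpha d^3.
\]
Constant curves are allowed. A \emph{graph} is a curve
\[
\Gamma(p)=z_0+pe_++\gamma(p)e_-,\qquad |\gamma'|,\ |\gamma''|,\ |\gamma'''|\le2\sqrt\eps .
\]
Every graph is $2\sqrt\eps$-flat with speed one. Conversely, a $\sqrt\eps$-flat curve with $d\ge1$ equals $\Gamma\circ\phi$, where $\phi=z^+$ and $\Gamma$ is a graph. Indeed, differentiating $z^-=\gamma\circ\phi$ three times bounds $\gamma'$, $\gamma''$ and $\gamma'''$ by $\sqrt\eps+O(\eps)$.

\begin{lemma}
\label{lem:curves}
Let $z_1,\ldots,z_4$ be $2\sqrt\eps$-flat curves whose speeds satisfy $d_3,d_4\le D:=d_1+d_2$. Then $z=F(z_1,z_2)+G(z_3,z_4)+\mathrm{const}$ is $\sqrt\eps$-flat with speed $d=(\lambda+O(\eps))D$. In particular, $\frac52D\le d\le3D$.
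\end{lemma}

\begin{proof}
The chain rule gives $z^{(m)}=A\big(z_1^{(m)}+z_2^{(m)}\big)+O(\eps D^m)$ for $m=1,2,3$. This yields the formula for $d$, the bound $|(z')^-|\le(2\lambda^{-1}\sqrt\eps+C\eps)D$, and the bounds $|z^{(m)}|\le(2\lambda\sqrt\eps+C\eps)D^m$ for $m=2,3$. The claim follows because $2/\lambda<1$.
\end{proof}

\subsection{Memory loss and response}

Fix $L\ge0$ and parameters $w_k,c_k\in\T^2$. Consider the orbit
\[
v_k=S_k(v_{k+1}):=F(w_k,v_{k+1})+c_k,\qquad k=L,\ldots,0,
\]
generated by an input $v_{L+1}$. Let $\varphi(v_0,\ldots,v_L)$ be a real $C^1$ function. It may depend on further passive parameters. All suprema in this section include these, as well as $w$ and $c$. Put
\[
\delta_i^\pm=\|\partial^\pm_{v_i}\varphi\|_\infty,\qquad \delta_i=\delta_i^++\delta_i^-,\qquad
[\varphi]^\pm=\sum_i\kappa^i\delta_i^\pm,\qquad [\varphi]=[\varphi]^++[\varphi]^-,
\]
with $\delta_{L+1}=0$. Let $\varphi_k(v_k,\ldots,v_{L+1})$ be the function $\varphi$ with $v_0,\ldots,v_{k-1}$ expressed through $v_k$. The average over a uniform input is
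\[
\bar\varphi(w,c)=\int_{\T^2}\varphi_{L+1}(v)\,dv .
\]
We write $\|h\|$ for the norm in $L^1(\R)$.

\begin{proposition}
\label{prop:diag}
The following estimates hold uniformly in $L$.
\begin{itemize}
\item[(a)] For every graph $\Gamma$ and every $h\in W^{1,1}(\R)$,
\[
\Big|\int h(p)\,\big(\varphi_{L+1}(\Gamma(p))-\bar\varphi\big)\,dp\Big|\le C\kappa^{-L}[\varphi]\,\big(\|h\|+\|h'\|\big).
\]
\item[(b)] The response to the parameters satisfies
\[
\sum_j\kappa^j\big(\|\partial^+_{w_j}\bar\varphi\|_\infty+\|\partial^-_{w_j}\bar\varphi\|_\infty\big)\le\Big(\frac2{\sqrt5}+C\sqrt\eps\Big)[\varphi],\qquad
\sum_j\kappa^j\|\nabla_{c_j}\bar\varphi\|_\infty\le C[\varphi].
\]
\item[(c)] For a uniform input, each $v_j$ lies in any given disc of radius $r$ with probability at most $10r$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the norms
\[
|h|_1=\beta\|h\|+\|h'\|,\qquad |h|_2=\|h\|+\|h'\|+\|h''\|.
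\]
To choose $\beta$, take a smooth probability density supported in $[-1,1]$ and dilate it by a factor $\ell$ to a probability density $\chi$. Put $\beta=\ell^{-3/2}$. Since $|\chi'|_1=O(\beta\ell^{-1}+\ell^{-2})$, we can fix an absolute constant $\ell$ so large that
\begin{equation}
\label{eq:chi}
\beta\ell\le\tfrac1{10},\qquad |\chi'|_1\le\tfrac{\beta}{10}.
\end{equation}

A \emph{$k$-path} is a family $\bG=(\Gamma_k,\ldots,\Gamma_{L+1})$ in which $\Gamma_k$ is a graph and the other members are $C^1$ curves with $|\Gamma_i'|\le1$. Define
\[
I_k(\bG,h)=\int h\,\varphi_k(\bG)\,dp,\qquad J_k(\bG,h)=\int h\,(\partial^-_{v_k}\varphi_k)(\bG)\,dp,
\]
and, with suprema over all $k$-paths,
\[
X_k=\sup_{|h|_1\le1,\ \int h=0}|I_k|,\qquad Y_k=\sup_{|h|_2\le1}|J_k|,\qquad Z_k=\sum_{i>k}\delta_i .
\]
Then $X_0\le\beta^{-1}[\varphi]$, $Y_0\le\delta_0^-$ and $\sum_k\kappa^kZ_k\le2[\varphi]$. We derive a closed pair of recursions for $X_k$ and $Y_k$.

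\medskip\noindent\emph{Step 1: transport.}
Let $\bG$ be a $(k+1)$-path. By Lemma~\ref{lem:curves}, $S_k\circ\Gamma_{k+1}=\tilde\Gamma_k\circ\phi$, where $\tilde\Gamma_k$ is a graph, $\phi'=\lambda+O(\eps)$ and $\phi'',\phi'''=O(\sqrt\eps)$. Together with $\tilde\Gamma_i=\Gamma_i\circ\phi^{-1}$ for $i>k$, it forms a $k$-path $\tilde\bG$.

Weights are transported by $\phi_*h=(h/\phi')\circ\phi^{-1}$, so that $I_{k+1}(\bG,h)=I_k(\tilde\bG,\phi_*h)$. This operation preserves $\int h$ and $\|h\|$. The identity $(\phi_*h)'=\phi_*\big((h/\phi')'\big)$ gives
\begin{equation}
\label{eq:transport}
\|(\phi_*h)^{(m)}\|\le\lambda^{-m}\|h^{(m)}\|+C\sqrt\eps\sum_{l\le m}\|h^{(l)}\|,\qquad m=1,2.
\end{equation}

\medskip\noindent\emph{Step 2: integration by parts.}
Let $\bG$ be a $k$-path with $\Gamma_k'=e_++\gamma'e_-$, and let $V\in W^{2,1}(\R;\R^2)$. Decompose $V=(V^--\gamma'V^+)e_-+V^+\Gamma_k'$ and integrate the second term by parts. Since $\nabla_{v_i}\varphi_k=\nabla_{v_i}\varphi$ for $i>k$, we get
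\begin{equation}
\label{eq:ibp}
\int\nabla_{v_k}\varphi_k(\bG)\cdot V\,dp
=J_k(\bG,V^--\gamma'V^+)-I_k\big(\bG,(V^+)'\big)-\sum_{i>k}\int V^+\,\nabla_{v_i}\varphi\cdot\Gamma_i'\,dp .
\end{equation}
The weight $(V^+)'$ has zero integral, so the middle term is controlled by $X_k$.

\medskip\noindent\emph{Step 3: recursion for $Y_k$.}
The chain rule gives
\[
\partial^-_{v_{k+1}}\varphi_{k+1}=\partial^-_{v_{k+1}}\varphi+\nabla_{v_k}\varphi_k\cdot DS_k\,e_- .
\]
Integrate this along a $(k+1)$-path against a weight with $|h|_2\le1$. After transport, the last term becomes the left-hand side of~\eqref{eq:ibp} with
\[
V=\phi_*\big(h\,DS_k(\Gamma_{k+1})e_-\big)=\lambda^{-1}(\phi_*h)\,e_-+W,\qquad |W|_2\le C\eps .
\]
Here we used the $C^3$ bound on $g$. By~\eqref{eq:transport}, $|\phi_*h|_2\le1+C\sqrt\eps$. Therefore
\begin{equation}
\label{eq:Y}
Y_{k+1}\le\delta^-_{k+1}+\lambda^{-1}Y_k+C\sqrt\eps\,(X_k+Y_k+Z_k).
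\end{equation}

\medskip\noindent\emph{Step 4: recursion for $X_k$.}
We first claim that, for fixed parameters, any two $k$-paths satisfy
\begin{equation}
\label{eq:osc}
|I_k(\bG^0,\chi)-I_k(\bG^1,\chi)|\le\tfrac\beta{10}X_k+C(Y_k+Z_k).
\end{equation}
Replace the members with $i>k$ of both paths by the constant $0$, at a cost of at most $2Z_k$. Write the two graphs as $z_m+pe_++\gamma_m(p)e_-$ with $\gamma_m(0)=0$, $m=0,1$. By periodicity we may assume $|z_1-z_0|\le1$.

The linear interpolation between these curves consists of graphs. The derivative of $I_k(\cdot,\chi)$ along it is given by~\eqref{eq:ibp} with $V=\chi\,\big(z_1-z_0+(\gamma_1-\gamma_0)e_-\big)$. Here $V^+=(z_1-z_0)^+\chi$, so $|(V^+)'|_1\le\beta/10$ by~\eqref{eq:chi}. Also $|V^--\gamma'V^+|_2\le C$, and the last sum in~\eqref{eq:ibp} vanishes. This proves~\eqref{eq:osc}.

Now let $\int h=0$. The convolution $h*\chi$ is a superposition of translates of $\chi$ with total coefficient zero. Shifting the parameter maps $k$-paths to $k$-paths, so~\eqref{eq:osc} gives
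\[
|I_k(\bG,h*\chi)|\le\|h\|\big(\tfrac\beta{10}X_k+C(Y_k+Z_k)\big).
\]
The function $h-\frac12h*\chi$ has zero integral. Using $\|h-h*\chi\|\le\ell\|h'\|$ and~\eqref{eq:chi}, we find
\[
\big|h-\tfrac12h*\chi\big|_1\le0.5\,\beta\|h\|+1.55\,\|h'\|.
\]
Adding the two contributions,
\[
|I_k(\bG,h)|\le\big(0.55\,\beta\|h\|+1.55\,\|h'\|\big)X_k+C\|h\|(Y_k+Z_k).
\]
Apply this to $I_{k+1}(\bG,h)=I_k(\tilde\bG,\phi_*h)$ and use~\eqref{eq:transport}. Since $1.55/\lambda<0.593$, we obtain for small $\eps$
\begin{equation}
\label{eq:X}
X_{k+1}\le\tfrac35X_k+C(Y_k+Z_k).
\end{equation}

\medskip\noindent\emph{Step 5: proof of (a).}
Let $\mathbf X=\sum_{k=0}^{L+1}\kappa^kX_k$ and $\mathbf Y=\sum_{k=0}^{L+1}\kappa^kY_k$. As $\frac35\kappa<1$, inequality~\eqref{eq:X} implies $\mathbf X\le C(\mathbf Y+[\varphi])$. Then~\eqref{eq:Y} gives $\mathbf Y\le[\varphi]^-+\kappa\lambda^{-1}\mathbf Y+C\sqrt\eps\,(\mathbf Y+[\varphi])$. Hence
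\begin{equation}
\label{eq:sums}
\mathbf Y\le\frac{\lambda}{\lambda-\kappa}[\varphi]^-+C\sqrt\eps\,[\varphi],\qquad \mathbf X\le C[\varphi].
\end{equation}
In particular, $X_{L+1}+Y_{L+1}\le C\kappa^{-L}[\varphi]$, while $Z_{L+1}=0$.

The number $\bar\varphi$ is the average of $I_{L+1}(\cdot,\chi)$ over the lines $z+pe_+$, $z\in\T^2$. By~\eqref{eq:osc}, it differs from $I_{L+1}(\Gamma,\chi)$ by at most $C\kappa^{-L}[\varphi]$. The remaining weight $h-\chi\int h$ has zero integral and is controlled by $X_{L+1}$. This proves (a).

\medskip\noindent\emph{Step 6: proof of (b).}
Choose a smooth probability density $h_{L+1}$ on $\R$ with $\|h_{L+1}'\|+\|h_{L+1}''\|\le\sqrt\eps$. Then $\bar\varphi$ is the average over $z\in\T^2$ of $\int h_{L+1}(p)\,\varphi_{L+1}(z+pe_+)\,dp$, and it suffices to bound the derivatives of this integral uniformly in $z$.

Repeated transport of the line produces, for each $j$, a $j$-path $\bG$ and a probability density $h_j$. By~\eqref{eq:transport},
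\begin{equation}
\label{eq:hj}
\|h_j'\|+\|h_j''\|\le C\sqrt\eps .
\end{equation}
For $i>j$, the member $\Gamma_i$ is a graph composed with $i-j$ maps of the form $\phi^{-1}$. Its speed is at most $(\lambda-C\eps)^{j-i}\le\lambda^{j-i}+O(\eps)$, and so
\[
|\nabla_{v_i}\varphi\cdot\Gamma_i'|\le\lambda^{j-i}\delta_i^++C\sqrt\eps\,\delta_i .
\]

For a fixed input, $w_j$ and $c_j$ enter $\varphi_j(v_j,\ldots,v_{L+1})$ only through $v_j$. Hence the derivative with respect to $w_j$ in a unit direction $e$ is the left-hand side of~\eqref{eq:ibp}, with $k=j$ and
\[
V=\phi_*\big(h_{j+1}\,D_wF\,e\big)=h_j\,Ae+W,\qquad |W|_2\le C\eps .
\]
Taking $e=e_-$ and $e=e_+$, and using~\eqref{eq:hj}, we find
\begin{align*}
\|\partial^-_{w_j}\bar\varphi\|_\infty&\le\lambda^{-1}Y_j+C\sqrt\eps\,(X_j+Y_j+Z_j),\\
\|\partial^+_{w_j}\bar\varphi\|_\infty&\le\sum_{i>j}\lambda^{1+j-i}\delta_i^++C\sqrt\eps\,(X_j+Y_j+Z_j).
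\end{align*}
Multiply by $\kappa^j$ and sum. By~\eqref{eq:sums} and $\sum_{l\ge1}\lambda(\lambda\kappa)^{-l}=(\kappa-\lambda^{-1})^{-1}$, the total is at most
\begin{equation}
\label{eq:window}
\frac{[\varphi]^-}{\lambda-\kappa}+\frac{[\varphi]^+}{\kappa-\lambda^{-1}}+C\sqrt\eps\,[\varphi].
\end{equation}
For $\kappa=3/2$ both denominators equal $\sqrt5/2$, which gives the first estimate. For the derivative with respect to $c_j$ we have $V=h_je$. Then~\eqref{eq:ibp} gives the bound $C(X_j+Y_j+Z_j)$, and the second estimate follows from~\eqref{eq:sums}.

\medskip\noindent\emph{Step 7: proof of (c).}
We may assume $r\le1/10$. By Step 6, the law of $v_j$ is a mixture of probability densities $h_j$ on graphs, with $\|h_j'\|\le1$. Divide $\R$ into intervals of length $1/2$. Over each interval the graph meets at most one lift of the disc, for a set of parameters of length at most $2r$. The suprema of $h_j$ on these intervals sum to at most $2\|h_j\|+\|h_j'\|\le3$. The probability is therefore at most $6r$.
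\end{proof}

Formula~\eqref{eq:window} explains the weight in~\eqref{eq:seminorm}. Both coefficients are less than one exactly when $1+\lambda^{-1}<\kappa<\lambda-1$, that is, for $1.38\ldots<\kappa<1.61\ldots$.

\section{Construction of the ideal limit}
\label{sec5}

\subsection{Integrating out the diagonals}

Fix a level $M$. Setting all variables with $n>M$ to zero changes an observable $f$ by at most $\kappa^{-M}[f]$ and does not increase $[f]$. We call this \emph{truncation}, and suppose for now that $f$ involves only levels $n\le M$. The nonnegative labels at these levels lie in $\tau_M\Z_+$.

Let $s\in\tau_M\Z_+$, and suppose that $f$ involves no label larger than $s$. By~\eqref{eq:diag}, the diagonal $s$ is a function of the input $v=u_{M+1}(s+\tau_M)$ and of the variables $y$ with smaller labels and levels $n\le M$. Substitution turns $f$ into a function $\tilde f(v,y)$. Define
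\[
K_sf(y)=\int_{\T^2}\tilde f(v,y)\,dv,
\]
and let $[f]_s$ be the part of the sum~\eqref{eq:seminorm} that comes from the diagonal $s$.

\begin{lemma}
\label{lem:contract}
For small $\eps$, we have $[K_sf]\le[f]-\frac1{10}[f]_s$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:diag} with $k=n-n_s$, $L=M-n_s$ and $\varphi=f$, treating $y$ as a passive parameter. Then $[\varphi]=\kappa^{-n_s}[f]_s$.

The explicit dependence of $f$ on $y$ contributes at most $[f]-[f]_s$ to $[K_sf]$. The parameter $w_n$ is a variable at level $n$. The parameter $c_n$ depends on two variables at levels $n-1$ and $n$, with derivatives $O(\eps)$. By part (b), the dependence through these parameters contributes at most $(2/\sqrt5+C\sqrt\eps)[f]_s$. This is at most $\frac9{10}[f]_s$, since $2/\sqrt5<0.895$.
\end{proof}

Apply $K_s$ for $s\in\tau_M\Z_+$ in decreasing order, starting from the largest label in $f$. Let $f_s$ be the function obtained just before $K_s$ is applied. The final function $\bar f$ depends only on initial nodes. By Lemma~\ref{lem:contract},
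\begin{equation}
\label{eq:telescope}
f-\bar f=\sum_s(f_s-K_sf_s),\qquad [f_s],\ [\bar f]\le[f],\qquad \sum_s[f_s]_s\le10\,[f].
\end{equation}
There are at most $1+2^Mt_f$ terms, but the last bound does not depend on their number.

On a solution of~\eqref{eq:model} at the levels $n\le M$, the term with index $s$ equals $E_s(v,y):=\tilde f_s(v,y)-K_sf_s(y)$. For each fixed $y$, the oscillation bound and Proposition~\ref{prop:diag}(a) give
\begin{equation}
\label{eq:Es}
|E_s|\le[f_s]_s,\qquad
\Big|\int h(p)\,E_s(\Gamma(p),y)\,dp\Big|\le C\kappa^{-M}[f_s]_s\big(\|h\|+\|h'\|\big).
\end{equation}

Let $Q_a^M$ be the law of the cutoff-$M$ system with $\xi(0)=a_{M+1}$ and independent uniform $\xi(t)$ for $t>0$. By construction, $Q_a^Mf$ is the value of $\bar f$ at the data~\eqref{eq:initial}.

\subsection{Noise distributed in time}

We first decompose an $\omega$-continuous measure $\nu$ into lines. Mollifying at a scale $r\le1$ gives a density $\nu_r$ with $\|\nu-\nu_r\|_{\TV}\le\omega(r)$ and $\|\nabla\nu_r\|_{L^1}\le C\omega(r)/r$. The second bound holds because the gradient of the mollifier has zero integral. The measure $\nu_r$ is the average over $z\in\T^2$ of the lines $z+pe_+$ with the weights $h_z(p)=\chi(p)\,\nu_r(z+pe_+)$, and
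\begin{equation}
\label{eq:lines}
\int\|h_z\|\,dz=1,\qquad \int\big(\|h_z\|+\|h_z'\|\big)\,dz\le C\,\frac{\omega(r)}r .
\end{equation}

Consider noise of type (A). Take $M=N$ and $r=\kappa^{-N}$, and truncate $f$. The input of the diagonal $s$ is $\xi(s+\tau_N)$, whereas $y$ is a function of the noise up to time $s$. Condition on that noise. By~\eqref{eq:Es} and~\eqref{eq:lines}, the expectation of $E_s$ is at most $C\omega(r)[f_s]_s$ in absolute value.

The only initial node with $n\le N$ that can deviate from~\eqref{eq:initial} is $u_N(\tau_N)$. It changes $\bar f$ by at most $\kappa^{-N}[f]$. Summing with~\eqref{eq:telescope}, we obtain
\begin{equation}
\label{eq:compare}
|P_a^{(N)}f-Q_a^Nf|\le C\,\omega(\kappa^{-N})\,[f].
\end{equation}

The same estimate constructs the limit. Under $Q_a^{M+1}$, the levels $n\le M$ form a cutoff-$M$ system with the noise $u_{M+1}(t)$, $t\in\tau_M\Z_+$. For $t>0$ this variable has the form $F(w,\zeta)+c$, where $\zeta$ is uniform and independent of $w$, $c$ and the earlier noise. The map $F(w,\cdot)$ is a diffeomorphism $C^3$-close to an affine one, so the conditional density has bounded $C^1$ norm. Thus the noise is of type (A) with $\omega(r)=Cr$.

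Truncation and~\eqref{eq:compare} now give $|Q_a^{M+1}f-Q_a^Mf|\le C\kappa^{-M}[f]$ for every observable. Observables are dense among continuous functions on the compact space $(\T^2)^{\mathcal L}$. Hence $Q_a^M$ converges weakly to a probability measure $P_a$, and
\begin{equation}
\label{eq:Q}
|Q_a^Mf-P_af|\le C\kappa^{-M}[f].
\end{equation}
Together with~\eqref{eq:compare}, this proves~\eqref{eq:main} and the weak convergence for type (A).

\subsection{A single random variable}

For noise of type (B), the inputs of later diagonals carry no new randomness. We show instead that each input varies with $\xi(0)$ much faster than all variables with smaller labels.

We may assume $N\ge7$, as~\eqref{eq:main} is trivial for bounded $N$. Choose $0\le M<N$ with
\[
6N\le2^{N-M}<12N,
\]
and truncate $f$ at level $M$. Condition on all the noise except $\xi(0)$. Replace the conditional law $\nu$ of $\xi(0)$ by $\nu_r$, at a cost of at most $\omega(r)[f]$. On a line $\xi(0)=z+pe_+$, every $u_n(t)$ with $n\le N$ is a curve in $p$. Denote its speed by $d_n(t)$, and put $d_{N+1}(0)=1$ and $d_{N+1}(t)=0$ for $t>0$.

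We claim that all these curves are $\sqrt\eps$-flat and that, for $n\le N$ and at all nodes where the terms are defined,
\begin{equation}
\label{eq:speeds}
\tfrac52D\le d_n(t)\le3D,\quad D=d_n(t-\tau_n)+d_{n+1}(t-\tau_n);\qquad\quad d_{n-1}(t)\le d_n(t).
\end{equation}
We argue by induction on $t$. At $t=0$ these curves are constant. At a later time, the arguments of $G$ in~\eqref{eq:model} have speeds
\[
d_{n-1}(t-2\tau_n)\le d_n(t-2\tau_n)\le d_n(t-\tau_n).
\]
Lemma~\ref{lem:curves} then gives the flatness and the first part of~\eqref{eq:speeds}. The second part follows from
\[
d_{n-1}(t)\le6\,d_n(t-2\tau_n)\le\big(\tfrac52\big)^2d_n(t-2\tau_n)\le d_n(t).
\]

Let $\Delta(s)=d_N(s+2\tau_N)$. By~\eqref{eq:speeds}, $\Delta(0)\ge1$ and $\Delta(s+\tau_N)\ge2\Delta(s)$. Moreover, all speeds on the diagonal $s$ at levels $n\le N$ lie between $\Delta(s)$ and $6^N\Delta(s)$.

Fix $s\in\tau_M\Z_+$. The input $v=u_{M+1}(s+\tau_M)$ has speed at least $\Delta(s)\ge1$, so it equals $\Gamma(q)$ for a graph $\Gamma$ and a new parameter $q=\phi(p)$. Since $\phi'\ge1$ and $|\phi''|\le(\phi')^2$, the transported weight $h=\phi_*h_z$ satisfies $\|h\|=\|h_z\|$ and $\|h'\|\le\|h_z\|+\|h_z'\|$.

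Each variable in $y$ is either initial, hence constant in $p$, or has a label between $0$ and $s-\tau_M$. As $\tau_M\ge6N\tau_N$, its derivative with respect to $q$ is at most
\[
\eta=2\cdot6^N\,2^{-6N}.
\]
Now localize the integral:
\[
\int h_z\,E_s\,dp=\int dx\int h(q)\,\chi(q-x)\,E_s\big(\Gamma(q),y(q)\big)\,dq .
\]
Replacing $y(q)$ by $y(x)$ moves each of its variables by at most $\ell\eta$. By~\eqref{eq:diag}, this moves the variables of the diagonal $s$ by at most $C3^N\eta$, and so changes $E_s$ by at most $C3^N\eta[f]$. After the replacement, \eqref{eq:Es} applies to the inner integral. Integrating over $x$, we get
\[
\Big|\int h_z\,E_s\,dp\Big|\le C\kappa^{-M}[f_s]_s\big(\|h_z\|+\|h_z'\|\big)+C3^N\eta\,[f]\,\|h_z\| .
\]

Sum over $s$ and average over $z$, using~\eqref{eq:telescope} and~\eqref{eq:lines}. Note that $2^M3^N\eta\le2(9/16)^N\le2\kappa^{-N}$ and $\kappa^{-M}\le12N\kappa^{-N}$. Since $M<N$, we also have $\bar f=Q_a^Mf$ on the solution. Including the truncation error and~\eqref{eq:Q}, we arrive at
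\[
|P_a^{(N)}f-P_af|\le C[f]\Big(\omega(r)+N\kappa^{-N}\frac{\omega(r)}r+t_f\,\kappa^{-N}\Big),\qquad 0<r\le1.
\]
The choice $r=\kappa^{-N}$ gives~\eqref{eq:main}. Letting first $N\to\infty$ and then $r\to0$ gives weak convergence for an arbitrary $\omega$.

\subsection{Properties of the limit}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Each equation~\eqref{eq:model} and each initial condition defines a closed set, which has full $Q_a^M$-measure for large $M$. It therefore has full $P_a$-measure.

Let $\mathcal D$ be an open disc of radius $r$, let $t\ge2\tau_n$, and let $f\ge0$ be an observable whose labels are smaller than that of $(n,t)$. For large $M$, Proposition~\ref{prop:diag}(c) gives
\[
Q_a^M\big(f\,\mathbf 1_{\mathcal D}(u_n(t))\big)\le10r\,Q_a^Mf .
\]
The integrand on the left is lower semicontinuous, so the inequality passes to $P_a$. Since $f$ is arbitrary, this is the conditional bound.
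\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RG}]
(a) The function $a\mapsto Q_a^Mf$ is continuous and~\eqref{eq:Q} is uniform in $a$. Hence $\Phi^*$ is Feller. Take i.i.d.\ uniform noise. By Theorem~\ref{thm:main}, $\Phi^{(N)}f\to\Phi^*f$ uniformly for every continuous $f$. Since $\Phi^*f$ is continuous, also $\Phi^{(N)}(\Phi^{(N)}f)\to\Phi^*(\Phi^*f)$ uniformly. We can thus pass to the limit in $\Phi^{(N+1)}=\RG[\Phi^{(N)}]$. The same argument, applied to products of continuous functions at successive integer times, gives the Markov property.

(b) Use the process that represents $\RG^{N+1}[\Phi]$ in Section~\ref{sec3}. Its levels $n\le N$ form a cutoff-$N$ system with the noise $\xi(t)=u_{N+1}(t)$. Given the whole history up to time $t-\tau_N$, the law of $\xi(t)$ is a translate of a $u_0$-marginal of $\Phi\circ\Phi$. The noise is therefore of type (A), and the claim follows from truncation and~\eqref{eq:main}.

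(c) Insert the factor $e^{-t/20}$ in each term of~\eqref{eq:seminorm}, and call the result $[f]'$. The diagonal $s$ lies at times at most $s+2$, and its parameters in~\eqref{eq:diag} lie at times at least $s$. Because $\frac9{10}e^{2/20}<1$, the proof of Lemma~\ref{lem:contract} shows that $K_s$ does not increase $[\,\cdot\,]'$.

Let $f$ be a function of $u(t)$. Initial nodes have times at most $1$, so the oscillation of $\bar f$ is at most $e^{1/20}[\bar f]'\le e^{-(t-1)/20}[f]$. Letting $M\to\infty$, we get the same bound for the oscillation of $(\Phi^*)^tf$. An invariant measure exists by compactness and the Feller property. The oscillation bound gives its uniqueness and the stated estimate.
\end{proof}

Suppose that $F(w,\cdot)$ preserves area for every $w$. Then the top variable of each diagonal is uniform under $Q_a^M$, conditionally on all smaller labels. These variables are therefore independent and uniform under $P_a$. They are exactly the free variables of~\cite{MR1,MM}, so for $g=G=0$ we recover the limit found there.

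\section{Stability of the fixed point}
\label{sec6}

\subsection{Eigenvalue problem for the linear model}

Let $g=G=0$, and let $\Leb$ be Lebesgue measure on $\T^2$. The fixed point is $\Phi^*(\cdot\,|\,a)=\delta_{A(a_0+a_1)}\times\Leb\times\Leb\times\cdots$, and the linearized operator is~\cite{MM}
\begin{equation}
\label{eq:DR}
D\RG[\Psi]=(\Sigma_-\circ\Phi^*\circ\Psi\circ\Sigma_+)*B+(\Sigma_-\circ\Psi\circ\Phi^*\circ\Sigma_+)*B .
\end{equation}
It acts on the space $\mathcal K$ of complex Borel kernels that have zero total mass for each $a$ and satisfy $\sup_a\|\Psi(\cdot\,|\,a)\|_{\TV}<\infty$. The deviations $\Phi^{(N)}-\Phi^*$ are Feller kernels in $\mathcal K$.

\begin{theorem}[Eigenvalues of the linearized RG operator]
\label{thm:eig}
On the Feller kernels in $\mathcal K$, the only eigenvalue of $D\RG$ is $\rho=0$. On all of $\mathcal K$, the set of eigenvalues is $\{0\}\cup\{\rho\in\mathbb C:|\rho|=1\}$.
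\end{theorem}

\begin{proof}
Write $\ee(x)=e^{2\pi ix}$. For a finitely supported sequence $k=(k_0,k_1,\ldots)$ in $\Z^2$, let $\hat\Psi(k\,|\,a)=\int\ee(k\cdot u)\,\Psi(du\,|\,a)$; we omit trailing zeros in $k$. Let $\bar\Psi(k\,|\,a_0)$ be its average over independent uniform $a_1,a_2,\ldots$. Put $\theta(k)=1$ if $k_n=0$ for all $n\ge2$, and $\theta(k)=0$ otherwise. The equation $D\RG[\Psi]=\rho\Psi$ reads
\begin{equation}
\label{eq:eig}
\rho\,\hat\Psi(k\,|\,a)=\ee\big(Ak_0\cdot(a_0+a_1)\big)\Big(\theta(k)\,\hat\Psi(Ak_1,Ak_1\,|\,\sigma_+a)+\bar\Psi\big(\sigma_+k\,|\,A(a_1+a_2)\big)\Big).
\end{equation}
For $j\ne0$, the Feller kernel $\cos(2\pi j\cdot a_1)\cos(2\pi j\cdot u_2)\,du$ makes both terms on the right vanish. So $0$ is an eigenvalue.

Let $\rho\ne0$. The large bracket does not depend on $a_0$, so $\bar\Psi(k\,|\,a_0)=c(k)\,\ee(Ak_0\cdot a_0)$. We have $c(0)=0$ because the total mass vanishes. Averaging~\eqref{eq:eig} gives
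\[
\rho\,c(k)=\theta(k)\,\mathbf 1_{\{k_0+Ak_1=0\}}\,c(Ak_1,Ak_1)+\mathbf 1_{\{k_0=k_1=0\}}\,c(\sigma_+k).
\]
For $k=(j,j)$ with $j\ne0$, both indicators vanish, and so $c(j,j)=0$. The first term is therefore always zero. Iterating the remaining relation until a nonzero entry reaches position $0$ or $1$, we find $c\equiv0$. Thus $\bar\Psi=0$.

Let $\psi_a$ be the image of $\Psi(\cdot\,|\,a)$ under $u\mapsto A(u_0+u_1)$. Equation~\eqref{eq:eig} now says
\begin{equation}
\label{eq:form}
\rho\,\Psi(\cdot\,|\,a)=\delta_{A(a_0+a_1)}\times\psi_{\sigma_+a}\times\Leb\times\Leb\times\cdots .
\end{equation}
Taking the image of both sides under the same map,
\begin{equation}
\label{eq:psi}
\rho\,\psi_a=(H_a)_\sharp\,\psi_{\sigma_+a},\qquad H_a(v)=A^2(a_0+a_1)+Av .
\end{equation}
The map $H_a$ is bijective and $\sigma_+$ is surjective. Hence $|\rho|\sup_a\|\psi_a\|_{\TV}=\sup_a\|\psi_a\|_{\TV}$, and $\Psi\ne0$ forces $|\rho|=1$.

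Conversely, let $|\rho|=1$. Choose a sequence $a^*$ with distinct entries, and let $\mathcal O$ be the set of $a$ with $\sigma_+^ia=\sigma_+^ja^*$ for some $i,j\ge0$. This is a null set, a countable union of closed sets, and $\sigma_+^{-1}\mathcal O=\mathcal O$. Put $\psi_{a^*}=\delta_0-\Leb$. Equation~\eqref{eq:psi} extends $\psi$ to $\mathcal O$ with constant norm, and the extension is consistent because $a$ determines $j-i$. Set $\psi_a=0$ outside $\mathcal O$. Then~\eqref{eq:form} defines a nonzero $\Psi\in\mathcal K$. It has $\bar\Psi=0$ because $\mathcal O$ is null, and by~\eqref{eq:psi} it solves~\eqref{eq:eig}.

Finally, let $\Psi$ be a Feller solution with $\rho\ne0$. Iterating~\eqref{eq:psi} gives
\[
\hat\psi_a(j)=\rho^{-n}\,\ee\Big(\sum_{i<n}A^{i+2}j\cdot(a_i+a_{i+1})\Big)\,\hat\psi_{\sigma_+^na}(A^nj).
\]
Take $j\ne0$ and $1\le i<n$. The right-hand side depends on $a_i$ only through the nontrivial character $\ee\big(A^{i+1}(A+I)j\cdot a_i\big)$. We can therefore reverse the sign of $\hat\psi_a(j)$ by changing $a_i$ alone. As $i\to\infty$ the changed sequences converge to $a$, so continuity gives $\hat\psi_a(j)=0$. Hence $\psi=0$ and $\Psi=0$.
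\end{proof}

This confirms, for Feller kernels, the prediction of~\cite{MM} that all eigenvalues vanish. It does not imply decay in the norm of $\mathcal K$. For example,
\[
u_1(1)=A^N\big(A\xi(0)+\xi(\tau_N)\big)+\mathrm{const}
\]
stays at a constant total variation distance from $\Leb$. For i.i.d.\ noise with law $\nu$, its $j$th Fourier coefficient is nevertheless bounded by $|\hat\nu(A^Nj)|$, as in~\cite{MR1}. For $j\ne0$ and a smooth density, this decays faster than every exponential in $N$.

\subsection{Effects of nonlinearity}

Two features of the linear model, the uniform limit and the superexponential convergence, fail under arbitrarily small analytic perturbations. Take
\[
F(w,v)=T(w+v),\qquad G=0,\qquad a=0,
\]
where $T$ is a map of the torus close to $A$ with $T(0)=0$. We use the coordinates $(x,y)$, or $z_1=\ee(x)$ and $z_2=\ee(y)$. The map in part (b) below is due to Slipantschuk, Bandtlow and Just~\cite{SBJ}, who computed its Ruelle--Pollicott resonances.

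\begin{proposition}
\label{prop:examples}
Let $\rho\ne0$ be real and sufficiently small.
\begin{itemize}
\item[(a)] If $T(x,y)=(2x+y+\rho\sin2\pi x,\ x+y)$, then the $u_1$-marginal of $\Phi^*(\cdot\,|\,0)$ is singular with respect to Lebesgue measure.
\item[(b)] Let
\[
T(z_1,z_2)=\Big(z_1\,\frac{z_1+\rho}{1+\rho z_1}\,z_2,\ \frac{z_1+\rho}{1+\rho z_1}\,z_2\Big),
\]
and let the noise be i.i.d.\ with density $1+\cos2\pi y$. Let $f$ be the function $\cos2\pi y$ of the component $u_1$. Then
\[
\Phi^{(N)}f(0)-\Phi^*f(0)=\tfrac14\rho^{N+1},\qquad N\ge1.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $\|g\|_{C^3}=O(|\rho|)$, so Theorem~\ref{thm:main} applies.

(a) Under $Q_0^M$, the variable $u_1(1)$ has the law $T^M_\sharp\Leb$. The limiting law is therefore $T$-invariant. By structural stability, $T$ is a transitive Anosov diffeomorphism. A transitive $C^2$ Anosov diffeomorphism has an absolutely continuous invariant probability measure only if $|\det DT^n(z)|=1$ whenever $T^nz=z$~\cite[Theorem~4.14]{Bowen}. Here $\det DT(0)=1+2\pi\rho$. The absolutely continuous part of the limiting law is itself invariant, so it must vanish.

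(b) The map $T$ is holomorphic near the closed bidisc and maps it to itself, and $T(0,z_2)=(0,\rho z_2)$. Hence the second component of $T^N$ has a Taylor series with no constant term, in which $z_2$ has the coefficient $\rho^N$. If $\zeta$ has the density $1+c\cos2\pi y$, it follows that
\begin{equation}
\label{eq:res}
\mathbb E\,z_2(T^N\zeta)=\tfrac c2\,\rho^N .
\end{equation}
In the cutoff-$N$ system, $u_1(1)=T^N\zeta$ with $\zeta=T(\xi(0))+\xi(\tau_N)$. The Fourier coefficients of $\zeta$ are products of those of the two summands, so only the modes $0$ and $(0,\pm1)$ survive. By~\eqref{eq:res} with $N=c=1$, we have $\mathbb E\,z_2(\zeta)=\frac\rho2\cdot\frac12$. Thus $\zeta$ has a density of the above form with $c=\rho/2$. Using~\eqref{eq:res} again gives $\Phi^{(N)}f(0)=\rho^{N+1}/4$, whose limit is $\Phi^*f(0)=0$.
\end{proof}

Part (b) shows that the superexponential convergence does depend on linearity, as anticipated in~\cite{MM}.

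\section{Discussion and synthesis}

We have shown that a universal stochastic RG fixed point exists for an open set of nonlinear models on the self-similar lattice. Convergence, stochasticity, spontaneity and universality all persist under perturbation of the Arnold's cat. The uniform distribution and the superexponential convergence do not.

The proof separates two mechanisms. Hyperbolicity makes each diagonal forget its microscopic input. However, the number of inputs per unit time grows like $2^N$, faster than the memory estimate $\kappa^{-N}$ decays. Universality follows because the interaction between diagonals contracts the seminorm~\eqref{eq:seminorm}, so that the individual errors do not accumulate.

The results have several limitations. They are perturbative, and we have not computed $\eps_0$. They do not cover the energy-conserving models of~\cite{M}, in which the stochastic attractor is observed to undergo period doubling. We do not claim that the rate $2/3$ is optimal. Finally, Theorem~\ref{thm:eig} concerns only the linear model. Proposition~\ref{prop:examples} suggests that Ruelle--Pollicott resonances govern the corrections in the nonlinear case, but the spectrum of the corresponding linearized RG operator remains to be determined.

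\end{document}
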